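\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\optlp}{\mathrm{OPT}_{LP}}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}

\begin{document}
\title{Elementary LP Rounding for Buy-at-Bulk Network Design\\
and Set Connectivity via Mixed Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chekuri and Jain proved that the natural LP relaxation of nonuniform
multicommodity buy-at-bulk can be rounded with polylogarithmic loss, even
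when each demand is a pair of vertex sets. Their proof goes through
hop-constrained network design, hop-constrained oblivious routing, and an
oblivious rounding theorem for trees. We give a short proof of their theorem
from first principles.

For $r$ vertex pairs, we pack balls at each scale and join their centers by
a greedy spanner. This is a non-recursive simplification of a recent
algorithm of Gholami and Hajiaghayi, and for edge costs it attains the same
ratio $O(\log^2 r/(\log\log r)^2)$. For set pairs, we take one random
partition per scale and read tree capacities directly off the LP solution.
The ratio is $O(\log^2 n\log^3 r\log(rD))$ on $n$ vertices with demands in
$[1,D]$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many network design problems charge for an edge in two ways: once for
installing it, and again for each unit of traffic that crosses it. With the
first charge alone the basic problem is Steiner Forest, and with the second
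alone it is shortest paths. The LP relaxations of both are well understood.
When the two charges are present and unrelated, bounding the integrality gap
was posed as a problem in \cite{chks}, and it stayed open until the work of
Chekuri and Jain \cite{cj}. This paper gives an elementary proof of their
main theorem.

\mypara{Buy-at-Bulk:} An instance of multicommodity buy-at-bulk (MC-BaB) has
an undirected graph $G=(V,E)$ on $n$ vertices, possibly with parallel edges.
Each edge has a \emph{cost} $c(e)\ge0$ and a \emph{length} $\ell(e)\ge0$.
There are $r$ pairs $s_i,t_i\in V$, with demands scaled so that
$1\le\delta(i)\le D$. We seek $F\subseteq E$ minimizing
\[
 c(F)+\sum_{i\in[r]}\delta(i)\,\ell_F(s_i,t_i),
\]
where $\ell_F$ is the $\ell$-distance in $(V,F)$. The two terms are the
\emph{fixed cost} and the \emph{routing cost}. As in \cite{cj}, we work with
this two-cost form, to which subadditive edge cost functions reduce at a
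constant loss \cite{chks}.

\mypara{Set Connectivity:} In Buy-at-Bulk Set Connectivity, demand $i$ is a
pair of sets $S_i,T_i\subseteq V$. It pays $\delta(i)\ell_F(S_i,T_i)$, where
the distance is between the closest two vertices of the two sets. This
problem contains both MC-BaB and Group Steiner Tree.

\subsection{Overview of Results}

Let $\optlp$ be the optimum of the relaxation in Section~\ref{sec:lp}. All
algorithms run in polynomial time, and the ratio of a randomized algorithm
refers to its expected value. Logarithms inside $O(\cdot)$ are taken to be
at least $1$. The theorem we reprove is the following.

\begin{theorem}[Chekuri and Jain \cite{cj}]\label{thm:main}
Relative to $\optlp$, randomized algorithms achieve ratio
$O(\log D\log^3n\log r)$ for MC-BaB and ratio $O(\log D\log^7(nr))$ for
Buy-at-Bulk Set Connectivity.
\end{theorem}

We prove each half in a stronger form.

\begin{theorem}\label{thm:pairs}
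MC-BaB has a deterministic algorithm with ratio
$O(\log^2r/(\log\log r)^2)$ relative to $\optlp$.
\end{theorem}

\begin{theorem}\label{thm:sets}
Buy-at-Bulk Set Connectivity has a randomized algorithm with ratio
$O(\log^2n\log^3r\log(rD))$ relative to $\optlp$.
\end{theorem}

Together these imply Theorem~\ref{thm:main}. For vertex pairs, merge repeated
pairs by adding their demands. This preserves the objective, does not
increase $\optlp$, and leaves at most $\min\{r,n^2\}$ pairs, so the ratio is
$O(\log n\log r)$. For set pairs, use $\log(rD)=O(\log r\log D)$.

The ratio in Theorem~\ref{thm:pairs} is due to Gholami and Hajiaghayi
\cite{gh}, and only the shorter proof is ours. Theorem~\ref{thm:sets}
slightly improves the bound $\tilde O(\log D\log^6(nr))$ of Filtser and Zuzic
\cite{fz}. Our proofs take for granted only linear programming, flow
decomposition and shortest paths.

\subsection{Overview of Techniques}

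The proof in \cite{cj} groups demands by size, subdivides edges to make
lengths uniform, and groups demands again by fractional length. Each group is
then rounded with the hop-constrained routers of \cite{ghz} and, for sets,
the tree rounding of \cite{cgl}. The routers in turn rest on the embeddings
of \cite{hhz}. We use neither the reductions nor the routers. We work instead
with ordinary shortest paths under weighted sums of $c$ and $\ell$, one for
each of $O(\log r)$ cost scales.

For vertex pairs, a ball that a unit of flow must leave holds a definite
share of the fractional cost. Hence few centers suffice at each scale. A
demand asks to be joined through its nearest centers at consecutive scales,
and a greedy spanner thins out the requests of each scale. All centers and
requests are fixed before anything is bought, so the scales are analyzed
separately.

For set pairs, we partition the graph at random at each scale. When an edge
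is cut, we ask whether its cost or its length contributes more to its weight.
In the first case the LP pays for the cut. In the second case we discard all
flow through the edge, and on average this loses only a constant fraction of
the flow. The remaining flow fits in the tree of clusters under cheap
capacities, which is what the routers were needed for. A one-paragraph
induction then analyzes the rounding on the tree.

\subsection{Related Work}

\subsubsection{Buy-at-Bulk Network Design}

Junction trees give an $O(\log^4r)$-approximation relative to the integral
optimum \cite{chks}. For a single source, Chekuri, Khanna and Naor \cite{ckn}
bounded the integrality gap by $O(\log r)$, building on \cite{mmp}.

The closest work to Section~\ref{sec:pairs} is that of Gholami and
Hajiaghayi \cite{gh}. They too order demands by fractional length, pack
centers in a mixed distance at each scale, and count connections by a girth
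bound. The gain of $(\log\log r)^2$ from spacing the scales widely is their
idea. Their algorithm also handles node costs, which ours does not. It
measures distances with residual costs, creates and promotes centers as
purchases are made, attaches terminals recursively, and needs a separate
completion test. Fixing the centers in advance removes these four steps.

Centers and girth were used earlier for online Steiner Forest \cite{aab,bc}
and online buy-at-bulk \cite{grtu}. For ordinary Steiner Forest, packings at
consecutive scales are linked by spanning forests in \cite{mt}. The greedy
spanner is from \cite{addjs}.

\subsubsection{Hop-Constrained Embeddings}

Weighted sums of two edge measures are a standard tool in bicriteria network
design \cite{marathe}. Haeupler, Hershkowitz and Zuzic \cite{hhz} apply a
low-diameter decomposition to such a mixture at every scale and exclude the
vertices that lie near a boundary. Our hierarchy follows theirs, except that
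it excludes edges, and only for the purpose of carrying flow. This lets us
map a fractional solution to the tree directly. Filtser and Zuzic \cite{fz}
sharpen the embeddings and the routers and insert them into the proof of
\cite{cj}.

\subsubsection{Group Steiner Tree and Set Connectivity}

Our procedure $\Grow$ is the rounding of Garg, Konjevod and Ravi \cite{gkr}.
Starting it from every tree node at a random scale is the idea of
Chalermsook, Grandoni and Laekhanukit \cite{cgl}. Our analysis of it is a
version of the conductance bound for percolation on trees \cite{lyons}.

\mypara{Organization:} Section~\ref{sec:prelim} states the LP and proves two
classical lemmas. Sections~\ref{sec:pairs} and~\ref{sec:sets} prove
Theorems~\ref{thm:pairs} and~\ref{thm:sets}, and can be read in either order.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Linear Programming Relaxation}\label{sec:lp}

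Let $\calP_i$ be the set of simple paths that start in $S_i$ and end in
$T_i$. For MC-BaB, take $S_i=\{s_i\}$ and $T_i=\{t_i\}$. Each demand has its
own path variables. The relaxation of \cite{chks,cj} is
\begin{align*}
 \min\quad&\sum_{e\in E}c(e)x_e+\sum_{i\in[r]}\delta(i)\sum_{p\in\calP_i}\ell(p)f_p\\
 \text{s.t.}\quad&\sum_{p\in\calP_i}f_p=1\quad\forall i,\qquad
 \sum_{p\in\calP_i:\,e\in p}f_p\le x_e\quad\forall i,e,\qquad x,f\ge0.
\end{align*}
It is solved in polynomial time by writing one edge flow per demand and
decomposing it into paths. Fix an optimal $(x,f)$. Put $\Lambda=\optlp$ and
$L_i=\sum_{p\in\calP_i}\ell(p)f_p$. For every demand $i$ and every
$A\subseteq E$,
\begin{equation}\label{eq:lp}
 \sum_{p\in\calP_i}f_p\,c(p\cap A)\le\sum_{e\in A}c(e)x_e\le\Lambda,
 \qquad\text{and also}\qquad
 \sum_{i\in[r]}\delta(i)L_i\le\Lambda .
\end{equation}
The \emph{fallback path} of demand $i$ is a path $p\in\calP_i$ minimizing
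$c(p)+\delta(i)\ell(p)$. By averaging over $f$, this minimum is at most
$\Lambda$. Fallback paths settle the cases $\Lambda=0$ and $r=1$, so we
assume $\Lambda>0$ and $r\ge2$.

\subsection{Graphs of High Girth}

\begin{lemma}[Moore bound]\label{lem:girth}
Let $b,t\ge1$ be integers. A simple graph with $N\le b^t$ vertices and no
cycle of length at most $2t$ has at most $bN$ edges.
\end{lemma}
\begin{proof}
Suppose it has more. Repeatedly deleting a vertex of degree at most $b$
leaves a nonempty subgraph of minimum degree at least $b+1$. From any of its
vertices there are at least $(b+1)b^{t-1}>N$ non-backtracking walks with $t$
edges. Two of them end at the same vertex, so their union contains a cycle of
length at most $2t$.
\end{proof}

\subsection{Low-Diameter Decompositions}

Let $H_n=\sum_{t=1}^n1/t$ and $\alpha=2H_n$. The next lemma goes back to
Bartal \cite{bartal}. We use the partition of C\u{a}linescu, Karloff and
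Rabani \cite{ckr}.

\begin{lemma}\label{lem:ldd}
Given edge weights $w\ge0$, one can sample $X\subseteq E$ such that
$\Pr[e\in X]\le w(e)$ for all $e$, and any two vertices in one component of
$G-X$ are at $w$-distance at most $\alpha$ in $G$.
\end{lemma}
\begin{proof}
Independently draw a uniform $R\in[0,H_n]$ and a uniform ordering of $V$.
Assign each vertex to the first vertex within distance $R$ of it. Let $X$
consist of the edges whose ends are assigned differently. All vertices of a
component of $G-X$ are assigned to the same vertex, which gives the distance
bound.

Fix $e=uv$, and list $V$ as $z_1,\dots,z_n$ by nondecreasing distance from
$\{u,v\}$. Suppose $e\in X$, and let $z_t$ be the first vertex in the random
ordering that is within distance $R$ of $\{u,v\}$. Then $z_t$ precedes
$z_1,\dots,z_{t-1}$. Moreover $R$ lies between the distances from $z_t$ to
$u$ and to $v$, as otherwise both ends are assigned to $z_t$. For fixed $t$
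these two events are independent, with probabilities $1/t$ and at most
$w(e)/H_n$. Summing over $t$ gives $\Pr[e\in X]\le w(e)$.
\end{proof}

\section{Multicommodity Buy-at-Bulk via Ball Packing}\label{sec:pairs}

Give demand $i$ the length budget $h_i=L_i+\Lambda/(r\delta(i))>0$. By
\eqref{eq:lp}, $\sum_i\delta(i)h_i\le2\Lambda$. Renumber the demands so that
$h_1\le\dots\le h_r$. Fix an integer $b\ge2$ and let
$k=\lceil\log_br\rceil\ge1$. The choice $b=2$ already suffices for
Theorem~\ref{thm:main}. The goal of this section is the following lemma.

\begin{lemma}\label{lem:pairs}
One can deterministically find $F\subseteq E$ with $c(F)=O(b^2k)\Lambda$ and
$\ell_F(s_i,t_i)=O(k^2)h_i$ for every $i$.
\end{lemma}

\subsection{Choosing Centers}

For a demand $i$ and a \emph{level} $j\in\{0,\dots,k\}$, let $d_{i,j}$ be the
shortest-path distance under the weights
\[
 w_{i,j}(e)=\frac{b^jc(e)}{\Lambda}+\frac{\ell(e)}{h_i}.
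\]
These distances are nondecreasing in $j$ and nonincreasing in $i$. Call
demand $i$ \emph{far} at level $j$ if $d_{i,j}(s_i,t_i)>2$ or $j=k$.
Averaging over $f$ gives $d_{i,0}(s_i,t_i)\le2$. So $i$ is far exactly at the
levels $j_i,\dots,k$, for some $j_i\ge1$.

\begin{claim}\label{claim:centers}
For each $j\in[k]$ one can find a set $Z_j$ of at most $2b^j$ vertices such
that, whenever $i$ is far at level $j$, both $s_i$ and $t_i$ are within
$d_{i,j}$-distance $4$ of $Z_j$.
\end{claim}
\begin{proof}
Let $Z_k$ be the set of all terminals, and suppose now that $j<k$. For each
far demand $i$ and each $v\in\{s_i,t_i\}$, consider the ball
$B=\{u:d_{i,j}(v,u)\le2\}$. Let $E_B$ be the set of edges with an end in $B$.
The other terminal of $i$ is outside $B$. Hence every $p\in\calP_i$, followed
from $v$ until it first leaves $B$, collects weight more than $2$ on edges of
$E_B$. Averaging over $f$ and using \eqref{eq:lp},
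\[
 2<\frac{b^j}{\Lambda}\sum_{e\in E_B}c(e)x_e+\frac{L_i}{h_i},
 \qquad\text{so}\qquad
 \sum_{e\in E_B}c(e)x_e>\frac{\Lambda}{b^j}.
\]
Scan these balls in increasing order of $i$, and keep a ball if it is
disjoint from those already kept. Let $Z_j$ be the centers of the kept balls.
An edge has an end in at most two kept balls, so $|Z_j|\le2b^j$. Every ball
of demand $i$ meets a kept ball of some demand $i'\le i$. Since
$d_{i,j}\le d_{i',j}$, their centers are within $d_{i,j}$-distance $4$.
\end{proof}

\subsection{Algorithm}

Fix a demand $i$. For $j_i\le j\le k$, let $u_j$ and $v_j$ be vertices of
$Z_j$ within $d_{i,j}$-distance $4$ of $s_i$ and $t_i$ respectively, with
$u_k=s_i$ and $v_k=t_i$. The \emph{requests} of $i$ are the consecutive pairs
in the sequence
\[
 s_i=u_k,\ u_{k-1},\ \dots,\ u_{j_i},\ v_{j_i},\ \dots,\ v_{k-1},\ v_k=t_i.
\]
The \emph{level} of a request is the larger of its two subscripts. Thus $i$
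has at most two requests of each level $j$, and their ends lie in
$Z_j\cup Z_{j-1}$, where $Z_0=\emptyset$. Every level-$j$ request $\{u,v\}$
of $i$ satisfies
\begin{equation}\label{eq:request}
 d_{i,j-1}(u,v)\le10 .
\end{equation}
Indeed, for $j>j_i$ both ends are within $d_{i,j-1}$-distance $4$ of the same
terminal. For $j=j_i$ we have $d_{i,j-1}(s_i,t_i)\le2$, so the distance is at
most $4+2+4$.

\begin{algorithm}[H]
\caption{Rounding for MC-BaB}\label{alg:pairs}
\begin{algorithmic}
\State $F\gets\emptyset$
\For{$j=1,\dots,k$}
 \State $K_j\gets$ the graph on $Z_j\cup Z_{j-1}$ with no edges
 \For{$i=1,\dots,r$ and each level-$j$ request $\{u,v\}$ of $i$}
  \If{$K_j$ has no $u$-$v$ path with at most $2j+4$ edges}
   \State add the edge $uv$ to $K_j$, and add a $w_{i,j-1}$-shortest $u$-$v$ path of $G$ to $F$
  \EndIf
 \EndFor
\EndFor
\State \Return $F$
\end{algorithmic}
\end{algorithm}

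\subsection{Cost and Length Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
By \eqref{eq:request}, a path bought at level $j$ for demand $i$ has cost at
most $10\Lambda/b^{j-1}$ and length at most $10h_i$.

The graph $K_j$ has no cycle of length at most $2j+4$, since the last edge of
such a cycle would not have been added. It has at most $3b^j\le b^{j+2}$
vertices, so by Lemma~\ref{lem:girth} it has at most $3b^{j+1}$ edges. Each
level therefore costs at most $30b^2\Lambda$.

Just after a level-$j$ request of $i$ is processed, its ends are joined in
$K_j$ by at most $2j+4$ edges. Each of these was added for a demand
$i'\le i$, so it stands for a path in $F$ of length at most
$10h_{i'}\le10h_i$. Concatenating over the requests of $i$ gives
$\ell_F(s_i,t_i)\le\sum_{j=1}^k20(2j+4)h_i=O(k^2)h_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Since $\sum_i\delta(i)h_i\le2\Lambda$, the solution of Lemma~\ref{lem:pairs}
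has value $O(b^2k+k^2)\Lambda$. Take $b=1+\lceil(\log_2r)^{1/3}\rceil$. Then
$k=O(\log r/\log\log r)$ and $b^2=O(k)$.
\end{proof}

\section{Buy-at-Bulk Set Connectivity via Random Partitions}\label{sec:sets}

We serve the demands in rounds. Each round serves a constant fraction of the
outstanding demand in expectation.

\begin{lemma}\label{lem:round}
Let $I\subseteq[r]$ be nonempty and let $W=\sum_{i\in I}\delta(i)$. One can
sample $J\subseteq I$ and $F\subseteq E$ with
\[
 \E\Big[\sum_{i\in J}\delta(i)\Big]\ge\frac W{16},\qquad
 \E\Big[c(F)+\sum_{i\in J}\delta(i)\ell_F(S_i,T_i)\Big]
 =O(\log^2n\log^3r)\,\Lambda .
\]
\end{lemma}

\subsection{Algorithm}

In this section let $k=\lceil\log_2r\rceil$ and $\eps=1/(4k+4)$. For
$j=0,\dots,k$, let $X_j$ be sampled by Lemma~\ref{lem:ldd} with the weights
\[
 w_j(e)=\frac{\eps}{\Lambda}\big(2^jc(e)+W\ell(e)\big).
\]
The \emph{level-$j$ clusters} are the vertex sets of the components of
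$G-(X_0\cup\dots\cup X_j)$. They are the nodes of a forest in which the
parent of a cluster is the cluster of the previous level that contains it.
Equal sets at different levels count as different nodes. The roots are at
level $0$ and the leaves are at level $k$. By Lemma~\ref{lem:ldd}, a
$w_j$-shortest path $p$ in $G$ between two vertices of a level-$j$ cluster
satisfies
\begin{equation}\label{eq:diam}
 c(p)\le\frac{\alpha\Lambda}{\eps2^j},\qquad
 \ell(p)\le\frac{\alpha\Lambda}{\eps W}.
\end{equation}
Choose any vertex of each cluster as its \emph{representative}. For a cluster
$A$ of level $j\ge1$, its \emph{link} $M_A$ is a $w_{j-1}$-shortest path from
its representative to that of its parent. Both ends lie in the parent, so
\eqref{eq:diam} applies to $M_A$ with $j-1$ in place of $j$.

Call an edge $e$ \emph{broken} if $e\in X_0$, or if $e\in X_j$ for some
$j\ge1$ with $2^jc(e)\le W\ell(e)$. The \emph{capacity} $y(A)$ of a cluster
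is the sum of $x_e$ over the unbroken edges with exactly one end in $A$.
Broken edges may still appear in the paths that we buy.

\begin{algorithm}[H]
\caption{One round for Set Connectivity}\label{alg:sets}
\begin{algorithmic}
\State sample the clusters; $F\gets\emptyset$; $N\gets8n$
\For{each cluster $C$, independently}
 \State draw $q_C$ uniformly from $\{m/(4kN):m=1,\dots,N\}$ and run $\Grow(C,q_C)$
\EndFor
\Statex
\Procedure{Grow}{$A,q$}
 \For{each child $B$ of $A$, independently}
  \State $q'\gets\min\{q,y(B)\}$
  \State with probability $q'/q$, add $M_B$ to $F$ and call $\Grow(B,q')$
 \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

The run started at $C$ \emph{reaches} $C$ and every cluster on which it calls
$\Grow$. It \emph{serves} demand $i$ if it reaches a leaf that meets $S_i$
and a leaf that meets $T_i$, possibly the same leaf. Let $J$ be the set of
demands in $I$ that some run serves. To finish the round, for each $i\in J$
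take two such leaves from one run. Add to $F$ a $w_k$-shortest path from the
representative of the first leaf to a vertex of $S_i$ in that leaf, and
likewise for the second leaf and $T_i$.

\subsection{Bounding Flow and Capacity on the Forest}

A path is \emph{intact} if it has no broken edge. Let $g_i$ be the total flow
$f_p$ on intact paths $p\in\calP_i$.

\begin{claim}\label{claim:forest}
We have
\[
 \text{(a)}\quad\E\Big[\sum_{i\in I}\delta(i)g_i\Big]\ge\frac W2,
 \qquad\qquad
 \text{(b)}\quad\E\Big[\sum_{A\text{ not a root}}y(A)\,c(M_A)\Big]\le16\alpha k\Lambda .
\]
\end{claim}
\begin{proof}
(a) If $2^jc(e)\le W\ell(e)$, then $w_j(e)\le2\eps W\ell(e)/\Lambda$. Adding
level $0$ to the other $k$ levels, $e$ is broken with probability at most
$\eps\big(c(e)+(2k+1)W\ell(e)\big)/\Lambda$. A union bound along each path
and \eqref{eq:lp} give $\E[1-g_i]\le\eps+\eps(2k+1)WL_i/\Lambda$. Multiplying
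by $\delta(i)$ and summing over $I$ gives at most $\eps(2k+2)W=W/2$.

(b) Fix $j\ge1$. An unbroken edge $e$ that leaves a level-$j$ cluster lies in
some $X_t$ with $1\le t\le j$ and $2^tc(e)>W\ell(e)$. The probability of this
is at most $\sum_{t\le j}2\eps2^tc(e)/\Lambda\le\eps2^{j+2}c(e)/\Lambda$. An
edge leaves at most two clusters of a level, and
$\sum_ec(e)x_e\le\Lambda$. So the capacities at level $j$ have expected sum
at most $\eps2^{j+3}$. Each link at this level costs at most
$\alpha\Lambda/(\eps2^{j-1})$, so the level contributes at most
$16\alpha\Lambda$.
\end{proof}

\subsection{Rounding on the Forest}

Throughout this subsection the clusters and capacities are fixed.

\begin{claim}\label{claim:grow}
Let $C$ be a cluster of level $k-t$ and let $q>0$.
\begin{enumerate}
\item[(a)] $\Grow(C,q)$ reaches a given proper descendant $A$ with
probability at most $y(A)/q$.
\item[(b)] Place nonnegative masses on the leaves, and let $\phi(A)$ be the
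total mass in the subtree of $A$. Suppose that $\phi(C)>0$ and that
$\phi(A)\le y(A)$ for all proper descendants $A$ of $C$. Then $\Grow(C,q)$
reaches a leaf of positive mass with probability at least
$\phi(C)/(\phi(C)+tq)$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), the probabilities along the way from $C$ to $A$ telescope to $q''/q$
with $q''\le y(A)$.

For (b) we use induction on $t$, the case $t=0$ being trivial. Let $B$ be a
child with $\phi(B)>0$, and let $q'=\min\{q,y(B)\}>0$. Since
$\phi(B)\le y(B)$, we have
$\phi(B)q/q'\le\max\{\phi(B),q\}\le\phi(B)+q$. So the run succeeds through
$B$ with probability at least
\[
 \frac{q'}{q}\cdot\frac{\phi(B)}{\phi(B)+(t-1)q'}
 =\frac{\phi(B)}{\phi(B)q/q'+(t-1)q}
 \ge\frac{\phi(B)}{\phi(B)+tq}.
\]
The children are independent, so the run fails with probability at most
\[
 \prod_B\Big(1+\frac{\phi(B)}{tq}\Big)^{-1}
 \le\Big(1+\frac{\phi(C)}{tq}\Big)^{-1}.\qedhere
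\]
\end{proof}

\begin{claim}\label{claim:serve}
Each $i\in I$ is served with probability at least $g_i/4-1/16$.
\end{claim}
\begin{proof}
An intact path avoids $X_0$, so it lies in a root cluster. Its \emph{apex} is
the deepest cluster that contains all its vertices. Let $\phi_C$ be the flow
on intact paths of $\calP_i$ with apex $C$, so that $\sum_C\phi_C=g_i$. An
apex is a leaf or has at least two children. Hence at most $2n$ clusters have
$\phi_C>0$.

Fix such a cluster $C$. For each intact $p\in\calP_i$ with apex $C$, put mass
$f_p$ on the leaf that contains the first vertex of $p$. If that vertex lies
in a proper descendant $A$ of $C$, then $p$ leaves $A$, and does so by an
unbroken edge. The LP constraints therefore bound the mass below $A$ by
$y(A)$. Thus Claim~\ref{claim:grow}(b) applies with $\phi(C)=\phi_C$. Given
any value $q_C\le\phi_C/(4k)$, the run from $C$ reaches a leaf meeting $S_i$
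with probability at least $4/5$. Using last vertices, the same holds for
$T_i$, so both happen with probability at least $3/5>1/2$.

Now $\Pr[q_C\le\phi_C/(4k)]=\lfloor N\phi_C\rfloor/N\ge\phi_C-1/N$. So the
run from $C$ serves $i$ with probability at least $(\phi_C-1/N)/2$. Over the
at most $2n=N/4$ apexes, these probabilities sum to at least
$\mu=(g_i-1/4)/2\le1$. If $\mu<0$ there is nothing to prove. Otherwise, as
the runs are independent, some run serves $i$ with probability at least
$1-e^{-\mu}\ge\mu/2$.
\end{proof}

\subsection{Cost and Correctness Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Claims~\ref{claim:serve} and~\ref{claim:forest}(a), the expected demand
served is at least $W/8-W/16=W/16$.

A cluster $A$ has at most $k$ proper ancestors, and $\E[1/q_C]=4kH_N$ for
each of them. By Claim~\ref{claim:grow}(a), given the forest, the link $M_A$
is added with probability at most $4k^2H_Ny(A)$. By
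Claim~\ref{claim:forest}(b), the links then have expected cost at most
$64\alpha k^3H_N\Lambda=O(\log^2n\log^3r)\Lambda$. The at most $2r\le2^{k+1}$
paths added at the end of the round cost at most $2\alpha\Lambda/\eps$ in
total, by \eqref{eq:diam}.

A served demand is connected through its two final paths and at most $2k$
links. Each of these has length at most $\alpha\Lambda/(\eps W)$. So the
routing cost of $J$ is at most
$(2k+2)\alpha\Lambda/\eps=O(\log n\log^2r)\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Start with $I=[r]$. Apply Lemma~\ref{lem:round}, remove $J$ from $I$, and
repeat for $\tau=\lceil16\ln(rD)\rceil$ rounds or until $I$ is empty. The
expected demand left is at most $rD(15/16)^\tau\le1$. All demands are at
least $1$, so in expectation at most one pair is left. Give each remaining
pair its fallback path, at a price of at most $\Lambda$. The union of
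everything bought is always feasible, and its expected value is
$O(\tau\log^2n\log^3r)\Lambda+\Lambda$.
\end{proof}

\begin{remark}
This section alone also yields the first half of Theorem~\ref{thm:main}. For
vertex pairs, omit $\Grow$, buy every link with $y(A)\ge1/4$, and let
$J=\{i\in I:g_i\ge1/4\}$. For $i\in J$, the two terminals lie in one root
cluster, and every cluster containing exactly one of them has capacity at
least $g_i$. So all links between their leaves are bought, and the round is
finished as before. By Claim~\ref{claim:forest}, it serves expected demand at
least $W/4$ at expected price $O(\log n\log^2r)\Lambda$. Merging repeated
pairs makes this price $O(\log^3n)\Lambda$ without changing the total demand.
The resulting ratio is $O(\log^3n\log(rD))$.
\end{remark}

\end{document}
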